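# Generalized Binomial States: Sharp Distance to Squeezed States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the generalized binomial states (GBS) of Fu and Sasaki are from squeezed states. Once a GBS is centred at the vacuum by an SU(2) rotation, its distance to the nearest squeezed state is given, up to absolute constants, by one explicit formula. The formula holds for every cutoff $M$, every eigenvalue and all coefficients of the GBS equation, and it is asymptotically exact when small. It gives the thresholds at which the squeezed state description fails. At the generic threshold the GBS become cubic phase states. In the squeezing regime, the eigenstates that have no naive limit are also shown to lie within $O(M^{-1/2})$ of squeezed states. Finally we find all Fock space limits of the GBS and of their multimode analogues.

## 1 Introduction

Number states and coherent states are the two basic reference families for a single mode of light. The binomial states of Stoler, Saleh and Teich [1],

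$$|\eta,M\rangle=\sum_{n=0}^M\Big[\binom Mn\eta^n(1-\eta)^{M-n}\Big]^{1/2}|n\rangle ,\tag{1.1}$$

connect one family to the other. To reach squeezed states as well, Fu and Sasaki [2] defined the generalized binomial states (GBS) by

$$\Big[\sqrt{1-\eta}\,(\mu J^++\nu J^-)-\sqrt\eta\,J^0\Big]|\delta\rangle=\delta\,|\delta\rangle,\qquad \mu\ne0 .\tag{1.2}$$

Here $J^+=\sqrt{M-N}\,a$, $J^-=a^\dagger\sqrt{M-N}$ and $J^0=M/2-N$ act on the span of $|0\rangle,\dots,|M\rangle$. They solved (1.2) exactly. The eigenvalues are $\delta_k=A_0(2k-M)/2$, $0\le k\le M$, and the operator is rotated into triangular form with off-diagonal coefficient $A_+$, where

$$A_0^2=\eta+4(1-\eta)\mu\nu,\qquad |A_+|^2=(1-\eta)(|\mu|^2+|\nu|^2)+\tfrac12(\eta-|A_0|^2).\tag{1.3}$$

For $M\to\infty$ with $\eta M$ fixed and $2k-M$ bounded, they found that (1.2) tends formally to the equation of a squeezed state. For $2k-M\propto M$ and $\nu\neq0$ they found no limit.

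The GBS include the intelligent spin states [3]. Brif [4] obtained their product form, norms and moments, and their spin squeezing was studied in [5]. The contraction of SU(2) states to oscillator states is treated in [6,7], and the fate of their zeros in [8] (see [9] for SU(1,1)). To our knowledge, no earlier result gives an error estimate uniform in the eigenvalue and the squeezing, or a matching lower bound.

It is therefore natural to ask which GBS are close to squeezed states, and how close. For a unit vector $\psi$ put

$$d(\psi)=\inf_G\big(1-|\langle G|\psi\rangle|^2\big)^{1/2},\tag{1.4}$$

where $G$ runs over all squeezed coherent (pure Gaussian) states. With $l=M-k$, define

$$h^2=\frac{kl}{M^2}\frac{|A_0|^2}{|A_+|^2},\qquad u=\frac{h^2}{\sqrt{1+4h^2}},\qquad \varepsilon^2=\frac23\,\frac{(l-k)^2}{klM}\,u^3+\frac38\,\frac{u^4}{M^4},\tag{1.5}$$

with $\varepsilon=\infty$ if $A_+=0$. Let $\psi$ be the *centred* GBS, obtained by rotating the SU(2) coherent state closest to $|\delta_k\rangle$ onto the vacuum. Our main result is that there is an absolute constant $C$ such that, for all $M,\mu,\nu,\eta$ with $A_0\neq0$ and all $1\le k\le M-1$,

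$$C^{-1}\min(1,\varepsilon)\le d(\psi)\le C\min(1,\varepsilon).\tag{1.6}$$

Moreover,

$$d(\psi)/\varepsilon\to1\qquad\text{whenever } M\to\infty \text{ and }\varepsilon\to0 .\tag{1.7}$$

In the remaining cases ($k=0$, $k=M$ or $A_0=0$) the centred state is the vacuum.

In Sec. 2 we bring (1.2) to a normal form and estimate the photon distribution. In Sec. 3 we prove (1.6) and (1.7). In Sec. 4 we derive the thresholds and the cubic phase limit, and we treat the unrotated GBS, including those left open in [2]. In Sec. 5 we find all limits in Fock space, for any number of modes. We conclude in Sec. 6.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. In Secs. 2 and 3 the constants are absolute, except that they may depend on the order of a moment, and on $M$ when $M$ is held fixed. Convergence of states is in norm and up to phases.

## 2 Ladder operator normal form of GBS

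Represent $\sum_n c_n|n\rangle$ by the polynomial $P(z)=\sum_n c_n\binom Mn^{1/2}z^n$, so that

$$J^+=\partial_z,\qquad J^-=Mz-z^2\partial_z,\qquad N=z\partial_z .\tag{2.1}$$

Regard $P$ as a product of $M$ affine factors, each with a coefficient vector in $\mathbb C^2$. An SU(2) rotation applies the same unitary matrix to every factor. The operator in (1.2) acts by the Leibniz rule, through the matrix

$$X=\begin{pmatrix}-\sqrt\eta/2&\mu\sqrt{1-\eta}\\ \nu\sqrt{1-\eta}&\sqrt\eta/2\end{pmatrix}.\tag{2.2}$$

If $\Lambda_\pm$ are the eigenvectors of $X$ for the eigenvalues $\pm A_0/2$, the GBS is therefore [4]

$$P=\Lambda_+^k\Lambda_-^l .\tag{2.3}$$

The triangular form of $X$ shows that the angle $\omega$ between the eigenvectors satisfies $\tan\omega=|A_0/A_+|$. Invariance of the Hilbert–Schmidt norm gives the value of $|A_+|$ in (1.3).

Let $1\le k\le M-1$ and $A_0\ne0$. Define $\tau\in(0,1]$, $s$ and $\sigma$ by

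$$\frac{\sqrt\tau}{1-\tau}=h,\qquad s=\frac1{1-\tau^2},\qquad \sigma^2=\frac{kl}M\ge\frac12 .\tag{2.4}$$

Then $u=\tau s$ and $u\le s\le u+1$. Put $x=\sqrt{\tau l/k}$ and $y=\sqrt{\tau k/l}$. The angle between $(1,x)$ and $(1,-y)$ has tangent $(x+y)/(1-xy)=\tan\omega$. Two pairs of complex lines with the same angle are related by a rotation. Hence $|\delta_k\rangle=R\psi$, where $R\in\mathrm{SU}(2)$ and $\psi=\psi_\tau$ is the normalized state with polynomial proportional to

$$P_\tau(z)=(1+xz)^k(1-yz)^l .\tag{2.5}$$

Since $kx=ly$ and $kx^2+ly^2=M\tau$, the inequality of arithmetic and geometric means gives $|P_\tau(z)|^2\le(1+\tau|z|^2)^M$. The squared overlaps with SU(2) coherent states are proportional to $|P_\tau(z)|^2(1+|z|^2)^{-M}$. They are thus largest at the vacuum, and only there if $\tau<1$. So $\psi$ is the centred GBS. We call $R|0\rangle$ the *centre* of $|\delta_k\rangle$. On the Bloch sphere it lies on a shortest arc joining $\Lambda_+$ and $\Lambda_-$.

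Differentiating (2.5) gives the normal form of the GBS equation,

$$(J^++\gamma N+\tau J^-)\,\psi=0,\qquad \gamma=x-y=\sqrt\tau\,\frac{l-k}{\sqrt{kl}} .\tag{2.6}$$

We next estimate the photon distribution. Let $Z(\tau)$ be the squared norm of the vector with polynomial $P_\tau$. Since $P_\tau(z)=P_1(\sqrt\tau z)$, the function $Z$ is a polynomial with nonnegative coefficients, $Z(0)=1$, and

$$\langle\psi|t^N|\psi\rangle=Z(t\tau)/Z(\tau).\tag{2.7}$$

The squared norm of a product of $M$ factors is the permanent of their Gram matrix divided by $M!$. This gives (compare [4])

$$Z(\tau)=\binom Mk^{-1}\sum_j\binom kj\binom lj(1+x^2)^{k-j}(1+y^2)^{l-j}(1-\tau)^{2j}=\frac{\Pr_\tau(Y_1=Y_2)}{\Pr_0(Y_1=Y_2)} .$$

Here $Y_1\sim\mathrm{Bin}(k,(1-\tau)l/M)$ and $Y_2\sim\mathrm{Bin}(l,(1-\tau)k/M)$ are independent.

Now $Y_1+(l-Y_2)$ is a sum of independent Bernoulli variables with mean $l$ and variance $V=\sigma^2/s$. By Darroch's theorem [10], an integer mean of such a sum is a most probable value. The largest probability is $\gtrsim(1+V)^{-1/2}$ by Chebyshev's inequality. It is $\lesssim(1+V)^{-1/2}$ by Fourier inversion, because the characteristic function has modulus at most $e^{-2V\sin^2(t/2)}$. Consequently

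$$Z(\tau)\asymp\min(\sigma,\sqrt s\,).\tag{2.8}$$

Two consequences will be used. The first is the moment bound

$$\|N^j\,\mathbf 1_{N\ge m}\,\psi\|\lesssim\tau^{m/2}s^j\quad(m=2,4),\qquad \|N^j\psi\|\lesssim\tau s^j\qquad(j>0).\tag{2.9}$$

For $\tau\ge1/4$ the first inequality follows from $\langle e^{N/4s}\rangle\le\langle\tau^{-N/2}\rangle=Z(\sqrt\tau)/Z(\tau)\lesssim1$. For $\tau<1/4$ we use
$$\|N^j\mathbf 1_{N\ge m}\psi\|^2\le Z(1/2)\sup_{n\ge m}n^{2j}(2\tau)^n .$$
The second inequality is the case $m=2$ of the first, since $c_1=0$.

The other consequence concerns $d(\psi)$, which is the distance from $\psi$ to the scalar multiples of Gaussian states. For $\tau'\le\tau$, the contraction $(\tau'/\tau)^{N/2}$ maps these multiples to such multiples, and it maps $P_\tau$ to $P_{\tau'}$. Therefore

$$d(\psi_{\tau'})^2\,Z(\tau')\le d(\psi_\tau)^2\,Z(\tau).\tag{2.10}$$

## 3 Distance to the squeezed states

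In this section we prove (1.6) and (1.7). Put $\tilde\tau=\tau\sqrt{M/(M-1)}$ and $g=\gamma/\sqrt M$. Then

$$\varepsilon^2=\tfrac23\,g^2\tau^2s^3+\tfrac38\,\tau^4s^4/M^4,\qquad |g|\le\sqrt\tau/\sigma .\tag{3.1}$$

By (2.6), the amplitudes of $\psi$ obey

$$\sqrt{(n+1)(M-n)}\,c_{n+1}+\gamma n\,c_n+\tau\sqrt{n(M-n+1)}\,c_{n-1}=0 .\tag{3.2}$$

We first replace (3.2) by an oscillator equation with a controlled error, assuming $s\le M/20$. Let $\chi_n$ equal $1$ for $n\le M/4$ and $0$ for $n\ge M/2$, and let it be linear in between. Put

$$\phi=\sum_n\chi_nc_n|n\rangle,\qquad L=a+\tilde\tau a^\dagger+gN+\frac{\tau}{2M^2}\,a^\dagger N .$$

From the $n$-th component of $L\phi$ subtract $\chi_n(M-n)^{-1/2}$ times (3.2), or nothing if $\chi_n=0$. What remains consists of terms containing $\chi_{n\pm1}-\chi_n$, and of

$$\chi_n\,gn\,c_n\Big[1-\sqrt{\tfrac M{M-n}}\Big]+\chi_n\,\tau\sqrt n\,c_{n-1}\Big[\sqrt{\tfrac M{M-1}}+\tfrac{n-1}{2M^2}-\sqrt{\tfrac{M-n+1}{M-n}}\Big].$$

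For $1\le n\le M/2$ the first bracket is $O(n/M)$. The second is $O(n(n-1)/M^3)$, because

$$\sqrt{1+\tfrac1{M-n}}-\sqrt{1+\tfrac1{M-1}}=\frac{n-1}{(M-n)(M-1)\,(2+O(1/M))}.$$

The terms containing $\chi_{n\pm1}-\chi_n$ have coefficients $O(M^{-1/2})$ and involve only amplitudes $c_m$ with $m\ge M/5\ge4$. By (2.9) their norm is $\lesssim M^{-1/2}\tau^2(s/M)^{5/2}$. Applying (2.9) to the other terms and to $\psi-\phi$, we obtain

$$\|L\phi\|\lesssim\frac{|g|\tau s^2}M+\frac{\tau^2s^{5/2}}{M^3}\lesssim\frac sM\,\frac{\varepsilon}{\sqrt s},\qquad \|\psi-\phi\|\lesssim\frac{\tau^2s^3}{M^3}\lesssim\frac sM\,\varepsilon .\tag{3.3}$$

Let $\tilde s=(1-\tilde\tau^2)^{-1}=s\,(1+O(s/M))$, and define the Bogoliubov operator

$$b=\sqrt{\tilde s}\,(a+\tilde\tau a^\dagger),\qquad a=\sqrt{\tilde s}\,(b-\tilde\tau b^\dagger).$$

Denote the number states of $b$ by $|m)$. Thus $S=|0)$ is the squeezed vacuum proportional to $e^{-\tilde\tau a^{\dagger2}/2}|0\rangle$. Equation (3.3) says that

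$$b\phi=-\sqrt{\tilde s}\,\Big(gN+\frac\tau{2M^2}a^\dagger N\Big)\phi+O(\varepsilon s/M).\tag{3.4}$$

By (2.9) the right side is $O(\varepsilon)$. Since $b^\dagger b\ge1-|0)(0|$, a suitable choice of the phase of $S$ gives

$$\|b\phi\|\lesssim\varepsilon,\qquad \|\psi-S\|\lesssim\varepsilon\qquad(s\le M/20).\tag{3.5}$$

To prove (1.6), it is enough to show that every sequence of centred GBS has a subsequence along which $d/\min(1,\varepsilon)$ is bounded above and away from zero. There are three cases.

*Case 1: $M\to\infty$ and $\varepsilon\to0$.* Then $s/M\to0$. Also $\varepsilon/\tau\to0$. This is clear if $\tau$ stays away from $0$, while (3.1) gives $\varepsilon\lesssim\tau^{3/2}$ for $\tau\le1/2$. The squeezed vacuum also satisfies $\|N^jS\|\lesssim\tau s^j$, so

$$\|N^j(\phi-S)\|^2\le\|\phi-S\|\,\|N^{2j}(\phi-S)\|\lesssim\varepsilon\tau s^{2j}=o(\tau^2s^{2j}).$$

Taking $j=1$ and $j=3/2$, we may replace $\phi$ by $S$ on the right of (3.4), with an error $o(\varepsilon)$. Direct calculation gives

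$$NS=\tilde s\,\big[\tilde\tau^2|0)-\sqrt2\,\tilde\tau|2)\big],\qquad a^\dagger NS=\tilde s^{3/2}\big[3\tilde\tau^2|1)-\sqrt6\,\tilde\tau|3)\big].$$

We now invert $b$, which lowers $|m)$ with the factor $\sqrt m\ge1$. The part of $\psi$ orthogonal to $|0),|1),|2)$ is found to be

$$\sqrt{\tfrac23}\;g\tau s^{3/2}\,|3)+\sqrt{\tfrac38}\;\frac{\tau^2s^2}{M^2}\,|4)+o(\varepsilon).\tag{3.6}$$

By (3.1) its norm is $\varepsilon+o(\varepsilon)$.

Every Gaussian state is proportional to some $\exp(\xi_1b^\dagger+\xi_2b^{\dagger2})S$. If a multiple of it lies within $O(\varepsilon)$ of $\psi$, then $\xi_1,\xi_2=O(\varepsilon)$ by (3.5). Its part orthogonal to $|0),|1),|2)$ is then $O(\varepsilon^2)$. Conversely, the multiple and $\xi_1,\xi_2=O(\varepsilon)$ can be chosen to match the first three components of $\psi$. Hence $d(\psi)=\varepsilon+o(\varepsilon)$, which proves (1.7).

*Case 2: $M\to\infty$ and $\varepsilon$ is bounded away from zero.* The upper bound is trivial. We suppose that $d=d(\psi)\to0$ and derive a contradiction.

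We first reduce to the situation $u/\sigma^2\to0$. Put $\lambda=d^{1/3}$, and lower $\tau$ to the value $\tau'$ for which $u'=\min(u,\lambda\sigma^2)$. If $u'<u$, then (2.8) and (2.10) give $d'\lesssim\lambda^{-1/4}d$.

In that event we also have $\varepsilon'\gtrsim\lambda^2$. For $|l-k|\ge M/2$ this follows from the first term of $\varepsilon^2$ in (1.5). For $|l-k|<M/2$ it follows from the second term, since then $\sigma^2\asymp M$. Thus $d'/\varepsilon'\lesssim d^{1/4}$.

Whether or not $\tau$ was lowered, $d'/\min(1,\varepsilon')\to0$. By Case 1, $\varepsilon'$ stays away from zero. Dropping the primes, we have $d\to0$, $u/\sigma^2\to0$, and $\varepsilon$ bounded away from zero. As $\sigma^2\le M/4$, the second term in (3.1) vanishes in the limit, and

$$1\lesssim\varepsilon\asymp|g|\tau s^{3/2}\le u\,(u/\sigma^2)^{1/2}.$$

Here and in the rest of this case, constants may depend on the sequence. It follows that $s\to\infty$, $\tau\to1$ and $s/\sigma^2\to0$.

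Choose Gaussian states $G$ with $\|\psi-G\|\to0$. For the rest of this case, $b$ and $|m)$ refer to $G$ instead of $S$. Thus $G=|0)$ and

$$a=\xi+vb+wb^\dagger,\qquad |v|^2-|w|^2=1 .$$

In $G$ the photon number has mean $\bar n=|\xi|^2+|w|^2$ and variance

$$|\xi^*w+\xi v^*|^2+2|vw|^2\le4\bar n\,(1+|w|^2).\tag{3.7}$$

We claim that

$$|\xi|^2\lesssim s,\qquad |v|^2\asymp|w|^2\asymp s .\tag{3.8}$$

If $\bar n\ge1$, then (3.7) and the Paley–Zygmund inequality give $\Pr_G(N>\bar n/2)\ge1/36$. The photon distributions of $G$ and $\psi$ approach each other in total variation, and $\langle N\rangle_\psi\lesssim s$. So $\bar n\lesssim s$.

Suppose that $|w|^2/s\to0$ along a subsequence. By (3.7), along a further subsequence $N/s$ tends in probability to a constant $c\ge0$, in $G$ and hence in $\psi$. But (2.7) and (2.8) show that, for each fixed $t\ge0$ and all sufficiently late terms,

$$\langle e^{-tN/s}\rangle_\psi\asymp(1+t)^{-1/2},$$

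with constants independent of $t$. No function $e^{-ct}$ obeys such bounds for all $t\ge0$. This proves (3.8).

Now let $L_0=a+\tilde\tau a^\dagger+gN$. By (3.3) and (2.9),

$$\|L_0\phi\|=o(\varepsilon/\sqrt s\,)=o(|g|s),\qquad \|\phi-G\|\to0 .$$

In terms of $b$,

$$L_0=B_0+B_1b+B_2b^\dagger+g\big[v^*w\,b^{\dagger2}+vw^*b^2+(|v|^2+|w|^2)\,b^\dagger b\big].$$

Put $B=|B_0|+|B_1|+|B_2|+|g|s$. For $m=0,1,2$ we have $\|L_0^\dagger|m)\|\lesssim B$, and therefore

$$(m|L_0|0)=(m|L_0\phi+(m|L_0(G-\phi)=o(B).$$

These three matrix elements are $B_0$, $B_2$ and $\sqrt2\,gv^*w$. With (3.8) we conclude that

$$|B_0|+|B_2|+|g|s=o(|B_1|).\tag{3.9}$$

On the other hand, $B_1b+B_2b^\dagger=(1+g\xi^*)(a-\xi)+(\tilde\tau+g\xi)(a-\xi)^\dagger$. Taking the commutator of each side with its adjoint gives

$$|B_1|^2-|B_2|^2=1-\tilde\tau^2+2g(1-\tilde\tau)\,\mathrm{Re}\,\xi=O(1/s),$$

because $|g\xi|\lesssim\sqrt s/\sigma\to0$. So (3.9) yields $|B_1|\lesssim s^{-1/2}$, and then $|g|s^{3/2}\to0$. This contradicts the lower bound on $\varepsilon$.

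*Case 3: $M$ is bounded.* We may take $M$ and $k$ constant and $\tau$ convergent. If the limit of $\tau$ is positive, the limiting state has a nonconstant polynomial as its Bargmann function. Gaussian states have zero-free Bargmann functions, so by Hurwitz's theorem $d$ has a positive limit, as required.

Let $\tau\to0$. Then $\varepsilon\asymp\tau^{3/2}$ if $k\neq l$, and $\varepsilon\asymp\tau^2$ if $k=l$. We have $c_n=O(\tau^{n/2})$, and (3.2) gives $c_1=0$ and $c_2/c_0=-\tilde\tau/\sqrt2$, as for the squeezed vacuum $S$ defined before (3.4).

- If $k\ne l$, then $|c_3|\asymp\tau^{3/2}$, while $S$ has no such component.
- If $k=l$, the odd amplitudes vanish and $c_4/c_0=\sqrt{3/8}\,\tau\tilde\tau\sqrt{(M-2)/(M-3)}$, which is zero for $M=2$. This differs by order $\tau^2$ from the value $\sqrt{3/8}\,\tilde\tau^2$ for $S$.

Thus $\|\psi-S\|\lesssim\varepsilon$. Suppose a multiple of $\exp(\xi_1a^\dagger+\xi_2a^{\dagger2})|0\rangle$ were within $o(\varepsilon)$ of $\psi$. Then $\xi_1=o(\varepsilon)$ and $\xi_2=-\tilde\tau/2+o(\varepsilon)$, so the discrepancy in $c_3$ or $c_4$ would remain. Hence $d\asymp\varepsilon$.

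This completes the proof of (1.6) and (1.7).

## 4 Crossover from squeezed to number states

We now read off what (1.6) says about the interpolation. If $\mu,\nu,\eta$ are fixed and $A_0A_+\neq0$, then $u\asymp kl/M^2$. The largest value of $d(\psi)$ over the spectrum is then of exact order $M^{-1/2}$. For the middle eigenvalue $k=M/2$ it is only of order $M^{-2}$.

Next let $M\to\infty$ and $\eta\to1$, so that the operator in (1.2) approaches $N-M/2$. Fix $\mu\ne\nu^*$. By (1.3), $|A_0|\to1$ and $|A_+|^2\sim(1-\eta)|\mu-\nu^*|^2$. Substituting in (1.5), we obtain three different thresholds:

| Eigenvalue | $d(\psi)\to0$ if and only if |
|---|---|
| $k\ge1$ fixed | $(1-\eta)M\to\infty$ |
| $k/M$ tends to a point of $(0,1)$ other than $1/2$ | $(1-\eta)M^{2/3}\to\infty$ |
| $k=M/2$ | $(1-\eta)M^{2}\to\infty$ |

Let us identify the state at the second threshold. More generally, suppose that

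$$u\to\infty,\qquad u/M\to0,\qquad \frac{(l-k)\,u^{3/2}}{\sqrt{klM}}\to\kappa\in\mathbb R .\tag{4.1}$$

Then $\varepsilon$ is bounded, $\tilde\tau\to1$ and $g\tilde s^{3/2}\to\kappa$. Let $W$ be the squeezing operator with $W^\dagger bW=a$, where $b$ is as in (3.4).

By (3.5), the vectors $W^\dagger\phi$ have bounded mean photon number, so they have norm-convergent subsequences. By (3.3) every limit $\Phi$ is a unit vector. The $a^\dagger N$ term in (3.4) tends to zero, and

$$W^\dagger NW=\tilde s\,(a^\dagger-\tilde\tau a)(a-\tilde\tau a^\dagger).$$

Taking scalar products of (3.4) with number states, we get

$$\big[a-\kappa(a^\dagger-a)^2\big]\Phi=0 .$$

In the momentum representation this is a regular first-order differential equation, whose distributional solutions form a one-dimensional space. Since $[a,a^\dagger-a]=1$, the solution is immediate, and we conclude that under (4.1)

$$W^\dagger\psi\longrightarrow\exp\Big[\frac\kappa3\,(a^\dagger-a)^3\Big]|0\rangle .\tag{4.2}$$

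This is a finite-energy cubic phase state. Approximations of such states by displaced number states and photon-added coherent states are known [11,12]. The limit (4.2) is a counterpart for the GBS, and it allows both $k$ and $l$ to be of order $M$.

We finally return to the unrotated state $|\delta_k\rangle=R\psi$. Up to a phase,

$$R=e^{i\vartheta_1N}e^{\theta K}e^{i\vartheta_2N},\qquad K=J^--J^+,\qquad 0\le\theta\le\pi/2 .$$

The centre is a binomial state with probability $\sin^2\theta$. We shall show that

$$d(|\delta_k\rangle)\le C_c\,\big(\varepsilon+s^{3/2}/\sqrt M\,\big)\qquad\text{if }\cos\theta\ge c>0 .\tag{4.3}$$

For $k=0,M$ we put $\varepsilon=0$, $s=1$ and $S=|0\rangle$. The bound is trivial unless $s\le M/20$. By (3.5) it then suffices to approximate $RS$ by a Gaussian state. We use Hepp's method [13], with constants depending on $c$.

Extend $K$ to Fock space as $a^\dagger f(N)-f(N)a$, where $f(n)=\sqrt{\max(M-n,0)}$. For $0\le t\le\theta$ put

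$$\xi=\sqrt M\sin t,\qquad f_0=\sqrt M\cos t,\qquad \tilde a=a-\xi,\qquad \Delta=N-\xi^2=\xi(\tilde a+\tilde a^\dagger)+\tilde a^\dagger\tilde a .$$

The Gaussian states

$$\Phi_t=e^{\xi(a^\dagger-a)}\,e^{\frac12\ln(\cos t)\,(a^{\dagger2}-a^2)}\,e^{i\vartheta_2N}S$$

satisfy $\partial_t\Phi_t=K_2\Phi_t$, with

$$K_2=f_0(\tilde a^\dagger-\tilde a)-\tfrac12\tan t\,(\tilde a^{\dagger2}-\tilde a^2).$$

Taylor's formula gives, on the whole spectrum of $N$,

$$f(N)=f_0-\frac{\Delta}{2f_0}-\frac{\Delta^2}{8f_0^3}+\rho(N),\qquad |\rho(N)|\lesssim|\Delta|^3M^{-5/2}.$$

Since $K=\tilde a^\dagger f(N)-f(N)\tilde a$, we have

$$K-K_2=-\frac{\tilde a^{\dagger2}\tilde a-\tilde a^\dagger\tilde a^2}{2f_0}-\frac{\tilde a^\dagger\Delta^2-\Delta^2\tilde a}{8f_0^3}+\tilde a^\dagger\rho(N)-\rho(N)\tilde a .$$

On $\Phi_t$, any product of $j$ operators $\tilde a,\tilde a^\dagger$ has norm $\lesssim s^{j/2}$. Each factor $\Delta$ therefore contributes at most a constant times $\sqrt{Ms}$. For the term $\tilde a^\dagger\rho(N)$ we use

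$$\|\tilde a^\dagger\Psi\|\lesssim\|(\sqrt M+|\Delta|/\sqrt M)\Psi\| ,$$

valid for any vector $\Psi$. Every term of $(K-K_2)\Phi_t$ is then $O(s^{3/2}/\sqrt M)$. Integrating the derivative of $e^{-tK}\Phi_t$ from $0$ to $\theta$ proves (4.3).

Consider now the regime of [2], in which $\mu,\nu$ are fixed and $\eta=\alpha^2/M$, and let $|\nu|<|\mu|$. The eigenvectors of (2.2) are

$$\Lambda_\pm=1+x_\pm z,\qquad x_\pm=\frac{\sqrt\eta\pm A_0}{2\mu\sqrt{1-\eta}},\qquad x_\pm\to\pm\sqrt{\nu/\mu}.\tag{4.4}$$

For large $M$ both lie in the hemisphere around the vacuum, and hence so does every centre. Thus $\cos\theta\ge1/\sqrt2$. Also $\tan\omega$ stays bounded, so $u\lesssim\sigma^2/M$, $s\lesssim1$ and $\varepsilon\lesssim M^{-1/2}$. From (4.3),

$$\max_{0\le k\le M}d(|\delta_k\rangle)=O(M^{-1/2}).\tag{4.5}$$

So in this regime all $M+1$ eigenstates are nearly squeezed states, including those with $2k-M\propto M$ for which no limit was found in [2].

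## 5 Limits in Fock space: one and several modes

In this section we determine the limits that exist without any rotation or squeezing. The argument works for $r$ modes, with $N=\sum_ia_i^\dagger a_i\le M$.

The operators $a_i^\dagger a_j$, $\sqrt{M-N}\,a_i$, $a_i^\dagger\sqrt{M-N}$ and $M-N$ realize $\mathrm{gl}(r+1)$. Represent a state by

$$P(z)=\sum_{\mathbf n}c_{\mathbf n}\Big[\frac{M!}{\mathbf n!\,(M-|\mathbf n|)!}\Big]^{1/2}z^{\mathbf n},\qquad z\in\mathbb C^r .$$

As in Sec. 2, a linear combination of the generators acts on affine factors through a matrix. If that matrix is diagonalizable, with eigenvectors $\Lambda_0,\dots,\Lambda_r$, a basis of eigenstates is

$$P=\Lambda_0^{k_0}\cdots\Lambda_r^{k_r},\qquad k_0+\dots+k_r=M .\tag{5.1}$$

We call these *generalized multinomial states*, since they include the multinomial states of [14]. At fixed $M$ they are dense among all products of $r+1$ powers of affine forms, so linear independence of the $\Lambda_j$ does not affect the set of limits. For $r=1$ the same is true of the restriction $\mu\neq0$.

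Put $F_M(z)=P(z/\sqrt M)$. If a sequence of states converges, the Cauchy–Schwarz inequality shows that $F_M$ tends locally uniformly to the Bargmann function $F$ of the limit.

Conversely, suppose that $F_M\to F\ne0$ locally uniformly, and that for fixed $q$ and $\rho<1$

$$|F_M(z)|^2\le C\,(1+|z|^2)^q\,(1+\rho|z|^2/M)^{M-q}.\tag{5.2}$$

Then the states converge. To see this, note that their squared norms are

$$\frac{(M+r)!}{M!\,M^r\pi^r}\int|F_M|^2\,(1+|z|^2/M)^{-M-r-1}\,d^{2r}z .$$

On $|z|^2\le M$ the integrand is dominated by a fixed polynomial times a decaying Gaussian. The integral over $|z|^2\ge M$ is $O\big(M^{q+r}((1+\rho)/2)^{M-q}\big)$. So the norms converge, as do all the amplitudes, and this gives norm convergence.

We shall show that the limits of the states (5.1), as $M\to\infty$, are exactly the normalized states with Bargmann function

$$F(z)=\Lambda_1(z)^{k_1}\cdots\Lambda_m(z)^{k_m}\,\exp\big(\xi\cdot z+\tfrac12z^TAz\big),\qquad \|A\|<1,\qquad m+\operatorname{rank}A\le r .\tag{5.3}$$

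Here the $\Lambda_j$ are affine forms and $A$ is a complex symmetric matrix. The use of Hurwitz's theorem and of growth bounds follows the one-mode arguments in [8,9]. The additional point is the restriction on the rank.

Let $F$ be a limit, and choose $z_0$ with $F(z_0)\ne0$. Write

$$F_M(z_0+w)=F_M(z_0)\prod_j(1+x_j\cdot w)^{k_j},$$

with $x_j=0$ when $k_j=0$. The functions $F_M$ have no zeros in a fixed ball around $z_0$, so the $x_j$ are bounded. Pass to a subsequence in which all $x_j$ converge, $m$ of the $k_j$ are constant, and the others tend to infinity. Clearly $m\le r$.

If $k_j\to\infty$ then $x_j\to0$. Otherwise, on a suitable complex line through $z_0$, zeros of unbounded multiplicity would converge to a finite point, contrary to Hurwitz's theorem.

Let $Q$ be the limit of the product of the $m$ factors with constant exponent. On every complex line through $z_0$, the function $F$ has order at most two and has exactly the zeros of $Q$, with their multiplicities. Hadamard's theorem shows that $\log(F/Q)$ has degree at most two on each such line. Hence it is a polynomial of degree at most two.

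Let $\sum'$ run over the $r+1-m$ unbounded exponents. Comparing Taylor coefficients at $w=0$, we see that $\sum'k_jx_j$ converges and that $A=-\lim\sum'k_jx_jx_j^T$. With $M'=\sum'k_j$ and $\bar x=\sum'k_jx_j/M'$,

$${\sum}'k_jx_jx_j^T={\sum}'k_j(x_j-\bar x)(x_j-\bar x)^T+M'\,\bar x\,\bar x^T .$$

The last term tends to zero. The vectors $x_j-\bar x$ are linearly dependent, so the first term on the right has rank at most $r-m$. Therefore $\operatorname{rank}A\le r-m$.

Finally, by Takagi's factorization we may choose unitary coordinates in which $A$ is diagonal and nonnegative. If one diagonal entry were at least $1$, the integral of $|F|^2e^{-|z|^2}$ over the real part of that coordinate would diverge for almost all values of the other real variables. Hence $\|A\|<1$.

For the converse, let $F$ be given by (5.3), with polynomial factor $Q$ of degree $q$, and let $t=\operatorname{rank}A$. By Takagi's factorization, $A=-TT^T$ with an $r\times t$ matrix $T$ satisfying $\|T\|^2=\|A\|$. Choose the vertices $e_0,\dots,e_t\in\mathbb R^t$ of a regular simplex, scaled so that

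$$\sum_je_j=0,\qquad \sum_je_je_j^T=(t+1)I .$$

For $M'=n(t+1)$ and $M=M'+q$, put

$$F_M(z)=Q(z)\prod_{j=0}^t\Big(1+\frac{\xi\cdot z}{M'}+\frac{z\cdot Te_j}{\sqrt{M'}}\Big)^{n}.$$

This is a product of at most $r+1$ powers. Expanding the logarithms shows that $F_M\to F$ as $n\to\infty$. The inequality of arithmetic and geometric means gives

$$|F_M|^2\le|Q|^2\Big(\Big|1+\frac{\xi\cdot z}{M'}\Big|^2+\frac{\|A\|\,|z|^2}{M'}\Big)^{M'},$$

which implies (5.2) for large $n$. This proves the classification (5.3).

In particular, every $r$-mode pure Gaussian state is a limit. For $r=1$, the limits of GBS are exactly the squeezed coherent states and the states proportional to $(a^\dagger-c)^n|\xi\rangle$, where $c\in\mathbb C$ and $|\xi\rangle$ is a coherent state. No choice of parameters produces a squeezed number state with nonzero squeezing and $n\ge1$.

We can also settle the regime of [2] completely. Fix $\mu,\nu$, let $\eta=\alpha^2/M$, and let $k$ depend on $M$ in any way. Suppose that $|\delta_k\rangle$ converges to $\Psi$. Divide (1.2) by $\sqrt M$ and take the limit in each component. Then $\delta_k/\sqrt M$ must converge, and

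$$(\mu a+\nu a^\dagger)\Psi=\lambda\Psi,\qquad \lambda=\frac\alpha2+\lim\frac{\delta_k}{\sqrt M}.\tag{5.4}$$

This equation has a normalizable solution only if $|\nu|<|\mu|$.

Conversely, let $|\nu|<|\mu|$ and let $\delta_k/\sqrt M$ converge. By (4.4), $(kx_++lx_-)/\sqrt M\to\lambda/\mu$ and $x_\pm^2\to\nu/\mu$. Hence

$$F_M(z)\to\exp\big[(\lambda z-\nu z^2/2)/\mu\big].$$

The same inequality of means gives

$$|F_M|^2\le\big(1+(C|z|+\max|x_\pm|^2\,|z|^2)/M\big)^M,$$

so (5.2) holds.

In conclusion, the GBS converge in this regime *if and only if* $|\nu|<|\mu|$ and $\delta_k/\sqrt M$ converges. The limit is then the squeezed state (5.4). For $\nu\neq0$ the second condition means that $(2k-M)/\sqrt M$ converges. The formal limit in [2] is the special case of bounded $2k-M$.

## 6 Conclusion

We have shown that the single quantity $\varepsilon$ of (1.5) measures the distance from a centred GBS to the squeezed states, uniformly over the whole family. When $M\to\infty$ and $\varepsilon\to0$, the least infidelity is $\varepsilon^2(1+o(1))$. The formula locates the breakdown of the squeezed state description as the GBS approach number states, and at the generic threshold the limit is a cubic phase state.

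For the unrotated states, we have turned the formal limit of Fu and Sasaki into a necessary and sufficient condition, and extended the squeezed state approximation to their whole spectrum. We have also classified all Fock space limits for any number of modes.

The constant in (1.6) comes from an argument by subsequences and is not explicit. The lower bound concerns the centred state, and for the unrotated state we have proved only the upper bound (4.3). A multimode version of (1.6) remains open.
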